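\documentclass[aps,pra,onecolumn,10pt]{revtex4}
\usepackage{amsfonts,amssymb,amsmath}

\begin{document}

\title{Exact ground states in Kagom{\'e} lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the low-power ground state of the defocusing discrete nonlinear Schr{\"o}dinger equation on the infinite Kagom{\'e} lattice. It is the compact out-of-phase hexapole, and it is unique up to phase and translation. Earlier work showed that this state is a local extremum of the energy and compared it numerically with other branches. Here it is proved to be optimal among all square-summable fields. The proof rests on a sharp inequality, which also shows that no flat-band state has a participation number below six. The result holds in an explicit range of powers for Kerr and saturable media, and at every power if the saturable nonlinearity is weak enough.
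\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

The discrete nonlinear Schr{\"o}dinger (DNLS) equation is the standard description of light in waveguide arrays and of condensates in deep optical lattices \cite{lederer,book}. Its most basic localized solution is the ground state, which extremizes the energy at a given power. On the square lattice with a Kerr nonlinearity, this state exists only above a power threshold \cite{fkm,weinstein}, and it is not known in closed form.

The Kagom{\'e} lattice is different, because its spectrum ends in a flat band spanned by states living on single hexagons \cite{mielke,bergman}. Law, Saxena, Kevrekidis and Bishop \cite{law} classified six-site and four-site structures of the defocusing Kagom{\'e} DNLS equation by continuation from zero coupling. They placed the out-of-phase hexapole among the unstable ones. Vicencio and Johansson \cite{vj} then pointed out that this hexapole is an exact compact solution bifurcating from the flat band. They found numerically that at low power it is stable and has lower energy than the one-peak branch, and on this basis they identified it as the ground state.

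Compact nonlinear states have since been studied on general flat-band networks \cite{danieli}, in Kagom{\'e} oscillator lattices \cite{wattis} and in three dimensions \cite{pyro}. The closest analytical result is due to Shi, Parker, Kevrekidis and Weinstein \cite{shi}. For the nonlinearity $|u|^{2\sigma}u$, they showed that the hexapole is orbitally stable below a threshold power if $\sigma$ is below a critical value near $1.27$. Their criterion concerns the second variation, so it does not exclude a distant state of lower energy. This is a real possibility: the flat band is infinitely degenerate, it touches a dispersive band, and some of its states have twice the peak intensity of a hexapole of equal power.

Here we settle the global question. With $\varepsilon$ the coupling and $N$ the power, we prove the following.

\begin{itemize}
\item Every flat-band state obeys $\sum|u|^4\le\frac16(\sum|u|^2)^2$, with equality only for the hexapole. The inequality extends to all fields once a kinetic term is added; see Eq.~(\ref{main}).
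\item For the Kerr nonlinearity there is a threshold $N_*$, with $\varepsilon/50\le N_*<\varepsilon/3$, such that the hexapole is a ground state exactly when $N\le N_*$. For $N<N_*$ it is the only one, up to phase and translation.
\item The hexapole is also the unique ground state, and is orbitally stable, for
\begin{itemize}
\item a saturable nonlinearity of any strength $\gamma$, at both low and high power, and at \emph{all} powers if $\gamma\le\varepsilon/150$;
\item the power laws with $0<\sigma\le1$, whenever $(N/6)^\sigma\le\varepsilon/300$;
\item every smooth nonlinearity with a defocusing Kerr leading term, at sufficiently low power.
\end{itemize}
\end{itemize}

Section \ref{setup} introduces the model and reduces the problem to three conditions on a minimizer. Section \ref{results} shows that only the hexapole meets them, and derives the consequences. Section \ref{conclusion} lists what remains open.

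\section{Setup}
\label{setup}

We first state the model and the main inequality (\ref{prelims}). We then construct minimizers (\ref{existence}) and compute the linear response of one hexagon (\ref{stability}).

\subsection{Preliminaries}
\label{prelims}

Let $A$ be the adjacency operator of the infinite Kagom{\'e} lattice. We consider
\begin{equation}
-iU_z=\varepsilon(A-4)U-g(|U|^2)U,\qquad \varepsilon>0,\quad g(0)=0 .
\end{equation}
The Kerr case $g(\rho)=\rho$ is the discrete model of \cite{law}. Let $Bu$ assign to each triangle the sum of $u$ over its three sites. Every site lies in two triangles and every bond in one, so $B^TB=A+2$. Setting $U=e^{-6i\varepsilon z}u$ gives $-iu_z=\varepsilon B^TBu-g(|u|^2)u$. This equation conserves
\begin{equation}
N=\|u\|^2,\qquad E=\varepsilon\|Bu\|^2-\sum_n G(|u(n)|^2),\qquad G(\rho)=\int_0^\rho g .
\end{equation}
Here $\|\cdot\|$ is the $\ell^2$ norm, and $\|\cdot\|_4$ will be the $\ell^4$ norm. A \emph{ground state} is a minimizer of $E$ among all complex fields of power $N$. This is the sign convention of \cite{vj}; the Hamiltonian of \cite{shi} is $6\varepsilon N-E$.

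A \emph{hexapole} is a multiple of a field $H$ that takes the values $+1$ and $-1$ alternately around one hexagon and vanishes elsewhere. Since $BH=0$, every hexapole is a standing wave. Having chosen $H$, we number its sites $j=0,\dots,5$ in cyclic order and call $x_j=H(j)x(j)$ the \emph{signed values} of a field $x$.

The central result is the following. \emph{For every complex $u\in\ell^2$,}
\begin{equation}
\|u\|_4^4\le\tfrac16\|u\|^4+100\,\|u\|^2\|Bu\|^2 ,
\label{main}
\end{equation}
\emph{and equality holds only if $u$ is a hexapole.}

For $\kappa>0$ define
\begin{equation}
J(u)=\kappa^{-1}\|Bu\|^2-\tfrac12\|u\|_4^4,\qquad
\|u\|_*^2=\|u\|^2+\kappa^{-1}\|Bu\|^2 .
\end{equation}
We have $J(H)=-3$. By homogeneity, the central result says that for $\kappa=1/300$ the minimizers of $J$ on the sphere $\|u\|^2=6$ are exactly the hexapoles on that sphere. We will often use that orthogonality to an element of $\ker B$ means the same for $\|\cdot\|$ and $\|\cdot\|_*$.

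\subsection{Existence considerations}
\label{existence}

\emph{For every $\kappa>0$, each minimizing sequence for $J$ on the sphere has a subsequence that converges in $\ell^2$ after translations.} The argument is the usual one \cite{cl,weinstein}. Let $J(u_l)\to I$, where $I\le-3$ is the infimum. Then $6\max|u_l|^2\ge\|u_l\|_4^4\ge6-o(1)$. After translations, a subsequence therefore has a weak limit $u\ne0$, say with $\|u\|^2=6\theta$. Any $w$ with $\|w\|^2=6\theta'$ and $0<\theta'\le1$ satisfies
\begin{equation}
J(w)=\theta'J(w/\sqrt{\theta'})+\tfrac12(1/\theta'-1)\|w\|_4^4\ge\theta' I,
\end{equation}
strictly if $\theta'<1$. The Brezis--Lieb lemma \cite{bl} gives $J(u_l)=J(u)+J(u_l-u)+o(1)$, and $\|u_l-u\|^2\to6(1-\theta)$. Hence $I\ge J(u)+(1-\theta)I$. This forces $\theta=1$, so the convergence is strong and $u$ is a minimizer.

It suffices to identify the real minimizers. Indeed, write a minimizer as $u=a\cos\vartheta+ib\sin\vartheta$, with $a,b$ real and on the sphere. Then
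\begin{equation}
J(u)=J(a)\cos^2\vartheta+J(b)\sin^2\vartheta+\tfrac12\cos^2\vartheta\sin^2\vartheta\sum_n\big(a(n)^2-b(n)^2\big)^2 .
\end{equation}
If $\cos\vartheta\sin\vartheta\neq0$, then $a$ and $b$ are both minimizers and $a^2=b^2$. If they are hexapoles, they occupy the same hexagon, and $u$ is a hexapole too.

A real minimizer solves $\kappa^{-1}B^TBu+\omega u=u^3$ for some real $\omega$. With $\beta=\kappa^{-1}\|Bu\|^2$, this gives $\|u\|_4^4=\beta+6\omega$ and $J(u)=\beta/2-3\omega$. The bound $J(u)\le-3$ thus reads $6+\beta\le6\omega$. Also $6\max u^2\ge\|u\|_4^4\ge6\omega$. Finally, pairing the equation with any $H$ removes the coupling term. Consequently $x=u/\sqrt\omega$ satisfies
\begin{equation}
\|x\|_*^2\le6,\qquad \max|x|\ge1,\qquad
\sum_{j=0}^5x_j^3=\sum_{j=0}^5x_j\ \ \text{on every hexagon}.
\label{three}
\end{equation}
These are the only properties of the minimizer that we will use.

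\subsection{Stability considerations}
\label{stability}

Let $P$ be the orthogonal projection onto the flat band $\ker B$, and let $K=(1+\kappa^{-1}B^TB)^{-1}$. As in \cite{shi}, we restrict these operators to one hexagon and diagonalize by rotation. In signed values both restrictions are symmetric circulant matrices. Their eigenvalues on the modes $e^{\pm i\pi mj/3}$ will be called $p_m$ and $k_m$, for $m=0,\dots,3$. Since $PH=KH=H$, we have $p_0=k_0=1$.

The sites of our lattice are the edges of the triangular lattice of hexagon centers. Orient these edges so that every triangle is a directed cycle, and let $\nabla$ be the corresponding difference operator. Then $B\nabla=0$, and $\nabla$ maps the indicator of a center to $\pm H$. The Bloch eigenvalues of $BB^T$ are $3\pm|f(\mathbf q)|$, with $f=1+e^{iq_1}+e^{iq_2}$, and they are positive for $\mathbf q\ne0$. The kernel of the $2\times3$ symbol of $B$ is therefore spanned by the symbol of $\nabla$, and $P=\nabla(\nabla^T\nabla)^{-1}\nabla^T$.

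It follows that the entry of $P$ between two edges $\alpha\to\alpha'$ and $\alpha\to\alpha''$ is $(R_{\alpha\alpha'}+R_{\alpha\alpha''}-R_{\alpha'\alpha''})/2$, where $R$ is the effective resistance of the triangular network of unit resistors. Put $\chi=\sqrt3/\pi=0.551328\ldots$ The resistances at distances $1$, $\sqrt3$ and $2$ are $\frac13$, $2\chi-\frac23$ and $\frac83-4\chi$ \cite{resist}. Hence the signed entries $P_l$ between sites $l$ steps apart, and the eigenvalues, are
\begin{align}
&P_0=\tfrac13,\qquad P_1=\tfrac16,\qquad P_2=\tfrac23-\chi,\qquad P_3=2\chi-1,\label{Pentries}\\
&p_1=\tfrac56-\chi=0.28200\ldots,\qquad p_2=3\chi-\tfrac32=0.15398\ldots,\qquad p_3=\tfrac73-4\chi=0.12801\ldots
\end{align}

The operator $K-P$ is nonnegative and, by symmetry, has a constant diagonal $\eta$. Its trace per unit cell is $3\eta=2\kappa y\langle(y^2-|f|^2)^{-1}\rangle$, where $y=3+\kappa$ and the brackets denote the Brillouin-zone average. For $y>3$ this average is the classical lattice Green's function \cite{horiguchi}
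\begin{equation}
\Big\langle\frac1{y^2-|f|^2}\Big\rangle=\frac2\pi\int_0^{\pi/2}\frac{d\phi}{\sqrt{(y-1)^3(y+3)-16y\sin^2\phi}} .
\end{equation}
In terms of Gauss's arithmetic-geometric mean,
\begin{equation}
\eta=\frac{2\kappa(3+\kappa)}{3\,{\rm AGM}\big(\sqrt{(2+\kappa)^3(6+\kappa)},\ \sqrt{\kappa(4+\kappa)^3}\big)} .
\label{eta}
\end{equation}

This one number controls the shifts $\Delta_m=k_m-p_m\ge0$. The trace over the hexagon gives $2\Delta_1+2\Delta_2+\Delta_3=6\eta$. Moreover $BKB^T\le\kappa$. In terms of the signed entries $K_l$, a diagonal entry of $BKB^T$ equals
\[
3K_0-6K_1=2k_2+\tfrac32k_3-\tfrac12=2\Delta_2+\tfrac32\Delta_3 .
\]
Therefore
\begin{equation}
3\eta-\kappa/2\le\Delta_1\le3\eta,\qquad \Delta_2\le\kappa/2,\qquad \Delta_3\le2\kappa/3 .
\label{shifts}
\end{equation}
For $\kappa=1/300$, the first AGM pairs in Eq.~(\ref{eta}) are bounded below by $(6.947,0.4624)$, $(3.704,1.792)$ and $(2.748,2.576)$. The mean thus exceeds $2.66$, and
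\begin{equation}
\eta<0.00251,\qquad k_1<0.29,\qquad k_2<0.156,\qquad k_3<0.131\qquad(\kappa=1/300).
\label{numbers}
\end{equation}

Let $v$ be real and orthogonal to $H$, and let $v^{(m)}$ be the mode-$m$ part of its six signed values. Apply the Cauchy--Schwarz inequality $\langle\zeta,v\rangle^2\le\langle\zeta,K\zeta\rangle\|v\|_*^2$ to the field $\zeta$ on the hexagon with signed values $\sum_m v^{(m)}/k_m$. This gives
\begin{equation}
\sum_{m=1}^3\|v^{(m)}\|^2/k_m\le\|v\|_*^2 .
\label{ellipsoid}
\end{equation}
If $v\in\ker B$, the same holds with $p_m$ in place of $k_m$.

Finally, take $u=cH+v+iw$ on the sphere, with $c>0$ and $v,w$ real and orthogonal to $H$. Put $\delta^2=\|v\|^2+\|w\|^2=6(1-c^2)$. Expansion gives
\begin{equation}
J(u)+3=\|v\|_*^2-3\sum_{j=0}^5v_j^2+\|w\|_*^2-\sum_{j=0}^5w_j^2+O(\delta^3).
\label{second}
\end{equation}
By Eq.~(\ref{ellipsoid}), the quadratic part is positive definite when $k_1,k_2,k_3<1/3$. This is the local criterion of \cite{shi}.

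\section{Analytical results}
\label{results}

In the first two parts of this section, $\kappa=1/300$ and $x$ is a real field satisfying Eq.~(\ref{three}). We show that on a single hexagon $x$ either is the hexapole or has a small overlap with it. We then show that the two hexagons through the peak of $x$ cannot both have a small overlap. The last two parts apply the resulting inequality.

\subsection{The hexagonal cell}

\emph{For each hexagon, either $x=\pm H$ or the overlap $S=\langle H,x\rangle$ satisfies}
\begin{equation}
|S|<2.95 .
\label{overlap}
\end{equation}

Choose the sign of $H$ so that $\bar x=S/6\ge0$, and put $v=x-\bar xH$. Then $v\perp H$ and $\|v\|_*^2\le e$, where $e=6-6\bar x^2$. If $e=0$, then $x=H$, so assume $e>0$. With $W_l=\sum_jv_j^l$, the last condition in Eq.~(\ref{three}) becomes
\begin{equation}
W_3=\bar x\,(e-3W_2).
\label{W3}
\end{equation}
Write $v_j=a_1\cos(\pi j/3-\phi_1)+a_2\cos(2\pi j/3-\phi_2)\pm a_3(-1)^j$ with $a_m\ge0$. Only triples of frequencies that add to zero modulo six contribute to $W_3$, so
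\begin{equation}
W_2=3a_1^2+3a_2^2+6a_3^2,\qquad W_3\le\tfrac92a_1^2a_2+\tfrac32a_2^3+18a_1a_2a_3 .
\end{equation}
Define $r_m\ge0$ by $3a_1^2=0.29\,er_1^2$, $3a_2^2=0.156\,er_2^2$ and $6a_3^2=0.131\,er_3^2$. Equations (\ref{numbers}) and (\ref{ellipsoid}) give $r_1^2+r_2^2+r_3^2\le1$. Hence $e-3W_2>0$, and
\begin{align}
e-3W_2&\ge e\,X, & X&=0.13r_1^2+0.532r_2^2+0.607r_3^2,\\
W_3&\le e^{3/2}\,Y, & Y&=0.1r_1^2r_2+0.018r_2^3+0.189r_1r_2r_3 .
\end{align}

We claim that $Y\le0.23X$. Write $r=r_2$. Since $0.189r_1rr_3\le0.13961r_3^2+0.064r_1^2r^2$, we have
\begin{equation}
0.23X-Y\ge r_1^2(0.0299-0.1r-0.064r^2)+r^2(0.1223-0.018r).
\end{equation}
The right side is affine in $r_1^2\in[0,1-r^2]$ and is nonnegative at $r_1=0$. At the other endpoint it equals
\[
0.0299-0.1r+0.0284r^2+0.082r^3+0.064r^4 .
\]
This polynomial is convex on $[0,1]$. At $r=0.45$ its value is $0.00074765$ and its slope is $-0.001297$, so the tangent there is positive on all of $[0,1]$. The claim follows.

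Equation (\ref{W3}) now gives $\bar x\le0.23\sqrt e$, that is, $\bar x^2\le0.3174(1-\bar x^2)$. Thus $S^2=36\bar x^2<8.68$, which proves Eq.~(\ref{overlap}).

\subsection{Two cells joined at an hourglass}

Let $o$ be a site where $|x|$ is largest. Changing the sign of $x$ if needed, we have $x(o)=t\ge1$. Two hexagons meet at $o$, and together they form a set $\Omega$ of eleven sites. Choose their fields $H,H'$ with $H(o)=H'(o)=1$, so that $\langle H,H'\rangle=1$. Number both hexagons starting from $o$.

\subsubsection{A bound on the remainder}

\emph{Every real $v$ orthogonal to $H$ and $H'$ satisfies}
\begin{equation}
Q(v)\equiv7v(o)^2+\sum_{n\in\Omega}v(n)^2\le0.612\,\|v\|_*^2 .
\label{Q}
\end{equation}

First let $v$ lie in $V=\ker B\cap\{H,H'\}^\perp$. Two reflections of the lattice fix $o$. One preserves $H$ and $H'$, and the other exchanges them. Both preserve $V$, $Q$ and the norm. The average of $v$ over the group they generate is therefore orthogonal to the rest of $v$, for $Q$ as well as for the norm, and we may treat the two parts separately.

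The part with zero average vanishes at $o$. Applying the flat-band version of Eq.~(\ref{ellipsoid}) on each hexagon bounds its ratio $Q(v)/\|v\|^2$ by $2p_1<0.566$.

The symmetric part has the same signed values $(h,\nu,\xi,\xi',\xi,\nu)$ on both hexagons. The condition $Bv=0$ on a triangle through $o$ gives $\nu=h/2$. Orthogonality to $H$ then gives $2\xi+\xi'=-2h$. With $c=v_2-2v_3+v_4=2(\xi-\xi')$,
\begin{equation}
Q(v)=8h^2+4\nu^2+4\xi^2+2\xi'^2=\tfrac{35}3h^2+\tfrac13c^2 .
\end{equation}
Regard $h=v(o)$ and $c$ as linear functionals on $V$. The indicator of $o$ projects to $(H+H')/7$ in the span of $H,H'$, so $h$ has squared norm $\frac13-\frac27=\frac1{21}$. The functional $c$ annihilates $H$ and $H'$. By Eq.~(\ref{Pentries}), its squared norm is $6P_0-8P_1+2P_2=2-2\chi$, and its inner product with $h$ is $2(P_2-P_3)=\frac{10}3-6\chi$. Hence $Q(v)/\|v\|^2$ is at most the largest eigenvalue of
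\begin{equation}
\begin{pmatrix}\frac59&\frac{\sqrt{35}}3(\frac{10}3-6\chi)\\[3pt]
\frac{\sqrt{35}}3(\frac{10}3-6\chi)&\frac13(2-2\chi)\end{pmatrix}.
\end{equation}
The diagonal entries are below $0.5556$ and $0.2992$, and the off-diagonal entry lies in $(0,0.0501)$. Since $0.0104\times0.2668>0.0501^2$, this eigenvalue is also below $0.566$.

For general $v$, write $v=Pv+v^\perp$. Then $Pv\in V$ and $\|v\|_*^2=\|Pv\|^2+\|v^\perp\|_*^2$. As $(1-P)K(1-P)=K-P$, the Cauchy--Schwarz inequality gives $v^\perp(n)^2\le\eta\|v^\perp\|_*^2$ at every site. The weights in $Q$ add to $18$, so
\begin{equation}
\sqrt{Q(v)}\le\sqrt{0.566}\,\|Pv\|+\sqrt{18\eta}\,\|v^\perp\|_*\le\sqrt{0.566+18\eta}\;\|v\|_* .
\end{equation}
With Eq.~(\ref{numbers}), this proves Eq.~(\ref{Q}).

\subsubsection{Exclusion of all other states}

\emph{The only real fields satisfying Eq.~(\ref{three}) are the translates of $\pm H$.}

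Suppose that $x$ is not one of them. Then its overlaps $S,S'$ with $H,H'$ both obey Eq.~(\ref{overlap}). Put $s=(S+S')/7$ and $d=S-S'$, so that
\begin{equation}
|d|\le5.9-7s .
\label{sd}
\end{equation}
Decompose $x=\frac s2(H+H')+\frac d{10}(H-H')+v$. Then $v\perp H,H'$, $v(o)=t-s$, and $\|v\|_*^2\le6-\frac72s^2-\frac1{10}d^2$.

Let $M$ be the sum of the squares of the twelve signed values of $x$, in which the site $o$ is counted twice. By orthogonality,
\[
M=t^2+\tfrac72s^2+\tfrac1{10}d^2+\sum_{n\in\Omega}v(n)^2 .
\]
Equations (\ref{Q}) and (\ref{sd}) give
\begin{align}
M&\le t^2-7(t-s)^2+3.672+0.388\big[\tfrac72s^2+\tfrac1{10}(5.9-7s)^2\big]\nonumber\\
&=7s+\varphi+(14s-12)\tau-6\tau^2,
\label{upper}
\end{align}
where $\tau=t-1\ge0$ and
\begin{equation}
\varphi=-0.977372+3.79512\,s-3.7408\,s^2 .
\end{equation}

The hexagon equations bound $M$ from the other side. Each signed value $\xi$ is at most $t$, so $(t-\xi)(\xi-\tau)^2\ge0$. Equivalently,
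\[
\xi^3\le(1+3\tau)\xi^2-(2\tau+3\tau^2)\xi+\tau^2(1+\tau).
\]
By Eq.~(\ref{three}), the twelve values and their cubes both sum to $7s$. Summing, and then inserting Eq.~(\ref{upper}), we find
\begin{align}
0&\le(1+3\tau)M-7s(1+2\tau+3\tau^2)+12\tau^2(1+\tau)\nonumber\\
&\le\varphi+(3\varphi+21s-12)\tau-(30-21s)\tau^2-6\tau^3 .
\label{contra}
\end{align}

We show that the last line is negative. Completing the square gives $\varphi<-0.01-3.74(s-s_0)^2$, with $s_0=0.50726\ldots$ So $\varphi=-\lambda^2$ for some $\lambda>0$, and $s<s_0+\lambda/\sqrt{3.74}$. Therefore
\begin{equation}
3\varphi+21s-12<-3\lambda^2+10.9\lambda-1.3<7\lambda,
\end{equation}
where the second step holds because $3.9^2<4\times3\times1.3$. Equation (\ref{sd}) also gives $30-21s\ge12.3>3.5^2$. The last line of Eq.~(\ref{contra}) is thus at most
\[
-(\lambda-3.5\tau)^2-6\tau^3<0 .
\]
This is a contradiction. Together with Sec.~\ref{existence}, it proves Eq.~(\ref{main}) and its equality statement.

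In particular, every flat-band state has participation number $\|u\|^4/\|u\|_4^4\ge6$. R{\'e}nyi entropies do not increase with their order, so the hexapole also uniquely minimizes every R{\'e}nyi entropy of order at most two of the normalized intensity, including the Shannon entropy. This property of the smallest compact state is not shared by all flat bands. On the checkerboard lattice the flat-band projection has diagonal $1/2$. The projection of a single site then has participation number below $4$, and so beats the compact four-site state.

\subsection{Kerr nonlinearity}

Define the deficit
\begin{equation}
\mathcal D_C(u)=\tfrac16N^2+CN\|Bu\|^2-\|u\|_4^4,\qquad N=\|u\|^2 .
\end{equation}
Let $C_*$ be the least $C$ for which $\mathcal D_C\ge0$ on all of $\ell^2$, and set $N_*=2\varepsilon/C_*$. \emph{Then}
\begin{equation}
\varepsilon/50\le N_*<\varepsilon/3 .
\label{threshold}
\end{equation}
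\emph{For $g(\rho)=\rho$ and $N\le N_*$, the ground-state energy is exactly $-N^2/12$. If $N<N_*$ or $N=\varepsilon/50$, only hexapoles attain it. For $N>N_*$, ground states exist but none lies in the flat band.}

Equation (\ref{main}) gives $C_*\le100$. The value $C=6$ corresponds to $\kappa=1/18$. There the first AGM pairs in Eq.~(\ref{eta}) are bounded above by $(7.253,1.926)$ and $(4.590,3.738)$. The mean is at most $4.164$, so $3\eta>0.0815$, and Eq.~(\ref{shifts}) gives $k_1>0.335$. Let $\zeta$ be a real unit $m=1$ mode on the hexagon. In the direction $v=K\zeta$, $w=0$, the quadratic part of Eq.~(\ref{second}) equals $k_1(1-3k_1)<0$. Hence $C_*>6$, which proves Eq.~(\ref{threshold}).

Next, let ${\rm dist}(u)$ be the $\ell^2$ distance from $u$ to the set of hexapoles of the same power. \emph{If $C>C_*$ or $C=100$, there is $c_C>0$ such that}
\begin{equation}
\mathcal D_C(u)\ge c_C\,N\,{\rm dist}(u)^2\qquad\text{for all }u\in\ell^2 .
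\label{coercive}
\end{equation}
By homogeneity we may take $N=6$. Then $\mathcal D_{100}=2(J+3)$ with $\kappa=1/300$. Near a hexapole, Eqs.~(\ref{numbers})--(\ref{second}) give $J+3\ge0.13\delta^2+O(\delta^3)$, and $\delta$ is comparable to ${\rm dist}(u)$. Away from the hexapoles, $J+3$ has a positive lower bound by the compactness of minimizing sequences, while ${\rm dist}(u)$ is bounded. This settles $C\ge100$. For $C_*<C<100$, the deficit $\mathcal D_C$ is a proper convex combination of $\mathcal D_{C_*}\ge0$ and $\mathcal D_{100}$.

The statements about ground states now follow from the identity
\begin{equation}
E(u)+N^2/12=\tfrac12\mathcal D_{2\varepsilon/N}(u).
\end{equation}
For $N>N_*$, a minimizer exists by Sec.~\ref{existence} with $\kappa=N/(6\varepsilon)$. Its energy is below $-N^2/12$, which Eq.~(\ref{main}) forbids when $Bu=0$.

In the normalization of \cite{law}, where the propagation constant is one, the hexapole has $N=6(1-6\varepsilon)$. It is therefore the unique ground state for $300/1801\le\varepsilon<1/6$, at the opposite end of the branch from the zero-coupling limit.

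\subsection{Saturable and other nonlinearities}

\subsubsection{Concave response}

\emph{Let $g$ be continuous, concave and strictly increasing, with $g(0)=0$. Put $\bar g(\rho)=G(\rho)/\rho$ and}
\begin{equation}
N_{\rm eff}=12\,[g(\rho)-\bar g(\rho)],\qquad\rho=N/6 .
\end{equation}
\emph{If $N_{\rm eff}<N_*$ or $N_{\rm eff}=\varepsilon/50$, then the hexapoles are the only ground states of power $N$, and each is orbitally stable.}

The function $\bar g(\rho)=\int_0^1g(r\rho)\,dr$ is concave, and $\bar g'(\rho)=N_{\rm eff}/(2N)>0$. Its tangent at $\rho$ gives
\[
G(|u|^2)\le|u|^2\big[\bar g(\rho)+\bar g'(\rho)(|u|^2-\rho)\big].
\]
Summing over the lattice, we obtain
\begin{equation}
E(u)-E(\sqrt\rho\,H)\ge\bar g'(\rho)\,\mathcal D_{2\varepsilon/N_{\rm eff}}(u).
\end{equation}
By Eq.~(\ref{coercive}), the excess energy is at least a positive multiple of ${\rm dist}(u)^2$. This proves uniqueness.

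Stability follows by the Lyapunov argument of \cite{cl}. The nonlinearity and $E$ are Lipschitz on bounded subsets of $\ell^2$, and the flow is global because $N$ is conserved. Take a solution that starts near a hexapole and rescale it to power $N$. By the conservation laws, its excess energy is small for all $z$, and hence so is its distance from the hexapoles. The phase circles of different hexagons are a fixed distance apart, so by continuity the solution stays near the original circle.

For $g(\rho)=\rho^\sigma$ with $0<\sigma\le1$, we have $N_{\rm eff}=12\sigma\rho^\sigma/(1+\sigma)\le6\rho^\sigma$. The condition $\rho^\sigma\le\varepsilon/300$ is therefore sufficient.

The lattice analog of the photorefractive response in \cite{law} is $g(\rho)=\gamma\rho/(1+\rho)$, with $\gamma>0$. In this case
\begin{equation}
N_{\rm eff}=12\gamma\Big[\frac{\ln(1+\rho)}\rho-\frac1{1+\rho}\Big]
=12\gamma\int_0^1\frac{r\rho\,dr}{(1+r\rho)^2}\le3\gamma .
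\end{equation}
Thus the hexapole is the unique ground state at every power if $\gamma\le\varepsilon/150$. Moreover, $N_{\rm eff}\to0$ both as $\rho\to0$ and as $\rho\to\infty$. The same conclusion therefore holds at low and at high power, however weak the coupling.

\subsubsection{General smooth response}

\emph{Let $g\in C^1[0,\infty)$ with $g(0)=0$ and $g'(0)>0$. For all sufficiently small $N$, the hexapoles are the only ground states, and each is orbitally stable.}

Rescale the amplitude so that $g'(0)=1$, and write $G(\rho)=\rho^2/2+F(\rho)$. Let $u=\sqrt\rho\,\psi$ with $\|\psi\|^2=6$ and $\rho\le\varepsilon/300$, and put $D={\rm dist}(\psi)$. By Eq.~(\ref{coercive}), the Kerr part of the excess energy is at least $3c_{100}\rho^2D^2$.

The power of $\psi$ outside the hexagon of the nearest hexapole is at most $D^2$. On that hexagon, $|\sum_j(|\psi_j|^2-1)|\le D^2$ and $\sum_j(|\psi_j|^2-1)^2\le(1+\sqrt6)^2D^2$. Expanding $F$ about $\rho$ on the hexagon and about $0$ elsewhere gives
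\begin{equation}
\Big|\sum_nF(\rho|\psi(n)|^2)-6F(\rho)\Big|\le10\rho^2D^2\max_{[0,6\rho]}|F''| .
\end{equation}
Since $F''(0)=0$, the Kerr part dominates for small $\rho$. Uniqueness and stability follow as before.

\section{Conclusions}
\label{conclusion}

We have proved that the out-of-phase hexapole is the most concentrated state of the Kagom{\'e} flat band, as measured by the participation number. It is also the exact and unique ground state of the defocusing lattice over an interval of powers. For a weak saturable nonlinearity, this interval is the whole half-line.

The sufficient conditions above carry over to two further settings. Rigid boundaries only reduce the set of competitors, so the conditions apply to every finite sample or ribbon that contains a full hexagon. In the trimerized lattice the two kinds of triangles have couplings $\varepsilon_1,\varepsilon_2>0$. Its kinetic energy still vanishes on $H$ and is at least $\min(\varepsilon_1,\varepsilon_2)\|Bu\|^2$, so the conditions apply with $\varepsilon=\min(\varepsilon_1,\varepsilon_2)$.

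The constant $1/6$ in Eq.~(\ref{main}) is optimal, but we do not claim this for the constant $100$, and we have not determined $N_*$ exactly. It cannot exceed the local stability threshold, for which the values $0.32\varepsilon$ \cite{vj} and $0.19\varepsilon$ \cite{shi} have been reported. The continuous symmetry breaking computed in \cite{vj} suggests that the global and local thresholds coincide. Other open problems are global optimality for exponents between $\sigma=1$ and the critical exponent of \cite{shi}, and the corresponding question for the continuum model of \cite{law}.

\end{document}
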